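\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\pn}{{\rm pn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\up}{\mathord{\nearrow}}
\newcommand{\down}{\mathord{\searrow}}

\title{Gallai's path decomposition conjecture\\ for graphs of arboricity three and toroidal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Gallai's Conjecture asserts that the edges of a connected graph on $n$ vertices can be partitioned into at most $\lceil n/2\rceil$ paths. Botler, Jim\'enez, and Sambinelli obtained the bound $\floor{n/2}$ for triangle-free planar graphs. With two exceptions, this bound was later extended to planar, $3$-degenerate, and $K_5$-minor-free graphs. We prove it for every connected graph, other than $K_3$, $K_5$, and $K_5$ minus an edge, in which each subgraph on $h$ vertices has at most $\max\{3h-3,\,7h/2-8\}$ edges. This includes the classes above, as well as all graphs of arboricity at most three and all projective-planar graphs. We also prove Gallai's Conjecture for graphs on the torus and on the Klein bottle.
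\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$, and the \emph{path number} $\pn(G)$ is the least size of a decomposition of $G$ into paths. The following conjecture was recorded by Lov\'asz~\cite{Lov}.

\begin{conjecture}[Gallai]\label{conj}
Every connected graph $G$ on $n$ vertices satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{conjecture}

A graph on $n$ vertices with path number at most $\floor{n/2}$ is a \emph{Gallai graph}. The graphs $K_3$, $K_5$, and $K_5^-$ (that is, $K_5$ minus an edge) have path number $\lceil n/2\rceil$, and we call them \emph{exceptional}. One line of work on Conjecture~\ref{conj} restricts the subgraph induced by the vertices of even degree~\cite{Lov,Pyb,Fan,BS}. Another deals with graphs that have few edges. Bonamy and Perrett~\cite{BP} proved the conjecture for maximum degree at most $5$, and Botler, Jim\'enez, and Sambinelli~\cite{BJS} proved that triangle-free planar graphs are Gallai graphs. More generally, a connected non-exceptional graph is known to be a Gallai graph if it is planar (Blanch\'e, Bonamy, and Bonichon~\cite{BBB}), if it is $3$-degenerate (Zhang, Liu, and Hong~\cite{ZLH24}, extending~\cite{BSCL,AB}), or if it has no $K_5$ minor (Zhang, Liu, and Hong~\cite{ZLH26}).

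In the last three classes, a subgraph on $h\ge3$ vertices has at most $3h-6$ edges. We show that a weaker bound on the number of edges is enough by itself. Call a graph \emph{sparse} if, for every $h\ge1$, each of its subgraphs on $h$ vertices has at most
\[
\max\{3h-3,\ 7h/2-8\}
\]
edges. We prove that every connected sparse graph is a Gallai graph or is exceptional (Theorem~\ref{thm:sparse}). Unions of three forests are sparse, and so are projective-planar graphs and graphs of maximum degree at most $5$. We then prove Conjecture~\ref{conj} for graphs on the torus and on the Klein bottle (Theorem~\ref{thm:torus}).

The proofs in~\cite{BJS,BBB,ZLH26} analyze vertices of small degree. We start instead from a decomposition into paths and cycles with the right number of elements, and study a cycle $C$ that cannot be eliminated. If few elements meet $C$, they form with $C$ a \emph{reducing subgraph} in the sense of Botler, Sambinelli, Coelho, and Lee~\cite{BSCL}, and induction applies. If many do, then the graph is not sparse, because each of them contains at least four chords of $C$. This last fact was known for cycles of length at most $5$~\cite{BSCL}, and for paths with at most five vertices on $C$~\cite{ZLH24}. We prove it without restriction.

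Section~\ref{sec:aux} collects notation and three auxiliary results. Section~\ref{sec:block} studies the union of a cycle and a path. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:end} discusses their limits.

\section{Notation and auxiliary results}\label{sec:aux}

We write $G+H$ for the union of two graphs, and say that they \emph{meet} if they share a vertex. A \emph{chord} of a cycle $C$ is an edge outside $E(C)$ with both ends on $C$. The sphere has Euler genus $0$, the projective plane has Euler genus $1$, and the torus and the Klein bottle have Euler genus $2$. A graph of Euler genus $\gamma$ on $h\ge3$ vertices has at most $3h-6+3\gamma$ edges, and at most $2h-4+2\gamma$ if it is triangle-free. The Euler genus of a graph is the sum of those of its components (see~\cite{MT}).

\begin{theorem}[Pyber~\cite{Pyb}]\label{thm:pyber}
If the vertices of even degree of a connected graph $G$ induce a forest, then $G$ is a Gallai graph.
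\end{theorem}

The next lemma is the construction of Lov\'asz~\cite{Lov}. We recall the proof because we need to know where the cycles arise.

\begin{lemma}\label{lem:lovasz}
Let $F$ be a set of edges incident with a vertex $x$ of $G$. Suppose that $G-F$ has a decomposition into $p$ paths in which every neighbor of $x$ in $G$ is an end of some path. Then $G$ has a decomposition into $p$ paths and cycles with at most $|F|/2$ cycles, all containing $x$.
\end{lemma}

\begin{proof}
For each neighbor $w$ of $x$, choose a path $P_w$ that starts at $w$. If $x\in V(P_w)$, let $w^*$ be the vertex just before $x$ on $P_w$. The map $w\mapsto w^*$ is injective and $xw^*\notin F$. Hence the sequences $y,y^*,y^{**},\dots$ with $xy\in F$ are disjoint and have no repetitions, and each stops at a vertex $w$ with $x\notin V(P_w)$. For every $w$ in these sequences, add $xw$ to $P_w$, and delete $xw^*$ from $P_w$ if $w^*$ is defined. This gives a decomposition of $G$. A path that contained $x$ remains a path. Any other path becomes a cycle only if it receives the last edges of two sequences.
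\end{proof}

Statements of the following kind appear in work on general bounds for the path number~\cite{DK,CFZ}.

\begin{lemma}\label{lem:cycles}
For $1\le r\le3$, a union of $r$ edge-disjoint cycles through a common vertex decomposes into $r+1$ paths.
\end{lemma}

\begin{proof}
Let $x$ be the common vertex. If $r\le2$, delete an edge at $x$ from each cycle; the deleted edges form a path. Let $r=3$. Suppose that the cycles can be named so that $C_1$ has an edge $xu$ with $u\in V(C_2)$. Choose $xv\in E(C_3)$ and $uw\in E(C_2)$ with $w\ne v$. Deleting the edges of the path $wuxv$ leaves three paths. Otherwise, take $xu\in E(C_1)$ and $xv\in E(C_2)$. Then $C_1-xu+xv$ and $C_2-xv+xu$ are paths, and we cut $C_3$ into two paths.
\end{proof}

\section{Rotations and blocking paths}\label{sec:block}

\begin{definition}
Let $C$ be a cycle, and let $P$ be a path edge-disjoint from $C$ whose ends $s$ and $t$ lie on $C$. We say that $P$ \emph{blocks} $C$ if $C+P$ has no decomposition into two paths, one starting at $s$ and the other at $t$.
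\end{definition}

A path with one vertex does not block $C$, so assume $s\ne t$. A \emph{state} is a pair of edge-disjoint paths $A=y\cdots s$ and $B=x\cdots t$ with $V(A)=V(C)$ and $V(B)=V(P)$ that cover all edges of $C+P$ except one, namely $xy$. We call $x$ and $y$ the \emph{free ends} and $xy$ the \emph{missing edge}.

Suppose that $P$ blocks $C$. Then $y$ lies on $B$, since otherwise $B+xy$ is a path. Likewise $x$ lies on $A$. To \emph{rotate} $B=x\cdots x'y\cdots t$ is to replace it by $x'\cdots xy\cdots t$. The result is a state with missing edge $x'y$. Rotations of $A$ are defined in the same way. These are the rotations of P\'osa~\cite{Pos}, and we iterate them in the manner of Thomason~\cite{Tho}.

\begin{lemma}\label{lem:four}
If $P$ blocks $C$, then $P$ contains at least four chords of $C$. If it contains exactly four, then $C+P$ decomposes into a cycle with vertex set $V(P)$ and a path from $s$ to $t$ with vertex set $V(C)$.
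\end{lemma}

\begin{proof}
In this proof, a \emph{chord} is a chord of $C$ that belongs to $P$, and a vertex is \emph{marked} if it lies on a chord. Direct $P$ from $s$ to $t$. Each chord then has a tail and a head, and we write $X\prec Y$ if $X$ comes before $Y$ on $P$. In chains of this relation, chords are written tail first. Distinct chords have distinct tails and distinct heads.

Number the vertices of $C-s$ consecutively by integers, from the smallest $a$ to the largest $a'$, and put $a-1=a'+1=s$. Let $i\up j$ and $i\down j$ denote increasing and decreasing runs, possibly of one vertex. Start from $A=(a\up a',s)$ and $B=P$, and rotate $B,A,B,A,\dots$ in turn. Name the free ends, in order of appearance,
\[
s,a,b,c,d,e,f,g,\dots
\]
Starting from $A'=(a'\down a,s)$ instead gives $s,a',b',\dots,g',\dots$. Put
\[
X_1=ab,\quad X_2=cd,\quad X_3=ef,\qquad Y_1=a'b',\quad Y_2=c'd',\quad Y_3=e'f'.
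\]
All free ends lie on $C$, so an edge of $P$ that is not a chord never leaves $B$. We record four facts. Each has a primed version, obtained by reversing the direction of $C$.

\begin{itemize}
\item[(F1)] Terms at distance two or four in the sequence are distinct.

\item[(F2)] We have $c=b-1$, and after its second rotation $A$ is given by
\[
\begin{array}{lll}
d<c, & e=d+1, & A=(e\up c,\ d\down a,\ b\up a',\ s),\quad\text{or}\\
d>b, & e=d-1, & A=(e\down b,\ a\up c,\ d\up a',\ s).
\end{array}
\]
The vertex $g$ is the one just before $f$ in $A$. In the primed version, $c'=b'+1$ and
\[
\begin{array}{lll}
d'>c', & e'=d'-1, & A'=(e'\down c',\ d'\up a',\ b'\down a,\ s),\quad\text{or}\\
d'<b', & e'=d'+1, & A'=(e'\up b',\ a'\down c',\ d'\down a,\ s).
\end{array}
\]

\item[(F3)] The edges $X_1,X_2,X_3$ are distinct chords, and $a$ is the head of $X_1$. The vertex $c$ is the tail of $X_2$ if and only if $X_2\prec X_1$. The vertex $e$ is the tail of $X_3$ if and only if $X_3\prec X_2$ and $X_1$ is not between them.

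\item[(F4)] The vertex $g$ is marked and $g\ne e$. If $g=d$, then $d$ lies on two chords.
\end{itemize}

For (F1), each rotation changes the free end, since the graph is simple. Two successive rotations of one path restore its free end only if they take place at the same vertex, which is therefore impossible. Fact (F2) is a direct computation, and shows that $c,e\notin\{s,a,a'\}$. For (F3), note that $B=b\cdots sa\cdots t$ after one rotation. After two rotations it is $d\cdots as\cdots bc\cdots t$ if $X_1\prec X_2$, and $d\cdots bc\cdots sa\cdots t$ otherwise. As $e\notin\{s,a,c\}$, the third rotation removes an edge of $P$. For (F4), when a vertex other than $s$ first appears in the sequence, the rotation just before or just after removes an edge of $P$ at that vertex, so the vertex is marked. If $g=d$, then after the third rotation $B$ contains $de$, and the fourth removes the other edge of $B$ at $d$. So $d$ lies on no edge of $P$ that leaves $V(C)$.

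\medskip
\noindent\emph{There are at least four chords among the $X_i$ and $Y_i$.}
Clearly $X_1\ne Y_1$. Suppose that $Y_1=X_2$. Then $b'=c$, $d=a'$, $c'=b$, and $Y_1\prec X_1$. By (F3), $Y_2\ne X_1$, so $b$ is the head of $Y_2$ and
\begin{equation}\label{eq:first}
ca'\prec d'b\prec ba .
\end{equation}
Moreover $Y_3\ne X_1$, since otherwise (F3) gives $e'=a$. Thus $Y_3$ is a fourth chord. The case $X_1=Y_2$ is symmetric. So, if there are only three chords, then $Y_1=X_3$, $X_1=Y_3$, and $X_2=Y_2$, with $e=b'$ and $e'=b$. By (F3), both $X_1$ and $Y_1$ precede $X_2$, and neither is between the other and $X_2$. This is absurd.

\medskip
Assume from now on that there are exactly four chords. Each of them is then some $X_i$ or $Y_i$. If $t$ is marked, some state has its missing edge at $t$, and $t$ is the free end of $A$. Adding the missing edge to $B$ gives the required decomposition. The same applies to $s$ by symmetry. It remains to show that $s$ and $t$ cannot both be unmarked. Suppose that they are. Exchanging $s$ and $t$ if necessary, we may assume the following.

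\begin{itemize}
\item[(S)] If the last two chords share a vertex, then so do the first two.
\end{itemize}

Say that a vertex \emph{faces} a chord $X$ if it is the tail of an earlier chord or the head of a later one. Applying (F2) and (F3) to the two sequences that start at $t$ gives the following.

\begin{itemize}
\item[(T)] Both $t-1$ and $t+1$ are tails. If $u$ is the head of the chord with tail $t-1$, then $u+1$ faces that chord. If $v$ is the head of the chord with tail $t+1$, then $v-1$ faces that chord.
\end{itemize}

In each case below, the ends of all four chords are named, so no other vertex is marked. Note that $a$ or $a'$ is a tail only if it coincides with another named vertex. If $Y_1\notin\{X_2,X_3\}$ and $X_1\notin\{Y_2,Y_3\}$, then $\{X_2,X_3\}=\{Y_2,Y_3\}$. Up to reversing $C$, there are therefore four cases.

\medskip
\noindent\textbf{Case 1: $Y_1=X_2$.}
The chords are those in \eqref{eq:first} and $Y_3$, and $e=a'-1$. If $e\ne b$, then $X_3\ne d'b$ by (F3), so $X_3=Y_3$. This leaves three possibilities.

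\emph{(a) $e=b$.} Then $d'<c$ and $A'=(e'\up c,a',b,d'\down a,s)$. We have $f'\ne b$, as $b$ already lies on two chords. Also $f'\ne a'$, since otherwise $Y_1\prec Y_3\prec Y_2$ and $e'$ is the head of $Y_3$, against (F3). If $e'<f'\le c$, then $g'$, being marked, equals $e'$. If $f'<d'$, then $g'=d'$, which lies on only one chord. Both contradict (F4).

\emph{(b) $e\ne b$, $e'=e$, and $f'=f$.} Then $d'=a'$, and the chords in \eqref{eq:first} are consecutive. If $X_3$ preceded them, (F3) would make $e$ its tail and $e'$ its head. So $X_3$ is last and has tail $f$. If $b<f<e$, then $g=e$. Hence $f<c$. The tails are $f,c,b,a'$, so $t=f+1$. Now $A'=(e\down b,a',c\down a,s)$ gives $g'=t$, which is unmarked.

\emph{(c) $e\ne b$, $e'=f$, and $f'=e$.} Then $d'\ne a'$. Also $d'\notin\{e,f\}$, since $d'$ is next to $f$ on $C$. So $d'$ lies on $Y_2$ only. If $d'>b$, then $g'=e-1$ must equal $d'$, against (F4). Thus $d'<c$ and $f=d'+1$. If $e$ is the tail of $X_3$, then $X_3$ is the first chord and $t=e-1$, but $f-1=d'$ does not face $X_3$. If $f$ is the tail, then $Y_1\prec X_3\prec Y_2$ and $t=f+1$, but $e+1=a'$ does not face $X_3$. Both contradict (T).

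\medskip
\noindent\textbf{Case 2: $Y_1=X_3$ and $X_1\ne Y_2$.}
Here $b'=e$, $f=a'$, and $c'=e+1$. By (F3), either $ba\prec ea'\prec dc$ or $ea'\prec cd\prec ba$.

\emph{(a) $d>b$.} Then $c'=d$. In the first order, (F3) makes $d$ the head of $Y_2$, so the chords are $ba\prec ea'\prec d'd\prec dc$. In the second order, (F3) gives $Y_2=X_2$, so $d'=c$ and $e'=b$, and then makes $b$ the head of $Y_3$. The chords are then $ea'\prec cd\prec f'b\prec ba$. Both contradict (S), since $a\ne e$ and $a'\ne c$.

\emph{(b) $d<c$ and $Y_2=X_2$.} Then $c'=c$, $d'=d$, and $e'=e$, so $d,e,c,b$ are consecutive on $C$. As $Y_1\prec Y_2$, the vertex $c$ is the head of $Y_2$, and the chords are $ba\prec f'e\prec ea'\prec dc$. The neighbors of $t$ on $C$ are $f'$ and $d$, or $b$ and $f'$. In the first case $g'=f'+1=t$ is unmarked. In the second, (T) fails, because $e-1=d$ does not face $f'e$.

\emph{(c) $d<c$ and $Y_2\ne X_2$.} Then $Y_2$ is the fourth chord and $Y_3\in\{X_1,X_2\}$. So $(e',d')$ is $(b,b+1)$, $(c,b)$, or $(d,d-1)$. Apart from possibly $a$ and $a'$, the marked vertices fill two intervals, one ending at $c'$ and one starting at $c$. Hence $t-1=c'$ and $t+1=c$. These vertices lie only on $Y_2$ and $X_2$, respectively, so (T) and (F3) give $c'd'\prec ea'\prec cd\prec ba$. Then $e'$ is the head of $Y_3$, so $e'=d$. But $d-1=d'$ does not face $cd$, against (T).

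\medskip
\noindent\textbf{Case 3: $X_2=Y_2$ and $X_3=Y_3$.}

\emph{(a) $c'=c$.} Then $b'=c-1$ and $d'=d$. Reversing $C$ if necessary, assume $d<c$. Then $e'=e=d+1\le b'$. By (F4), neither $f<d$ nor $e<f\le b'$ holds, and $f>b$ implies $f=b+1$. As $f\ne b$, we get $f\in\{c,b+1\}$. The only place for $t$ is between $e$ and $b'$, so $e$ is the tail of $X_3$.

If $f=b+1$, then $f+1$ faces $ef$, so $f+1=a'$ and $ef\prec b'a'$. Then $a'-1=f$ does not face $b'a'$, against (T). So $f=c$. Now $c$ is the tail of $X_2$, and by (F3) the chord $ec$ is first. Since $c+1=b$ faces it, $b=a'$, and the chords are $ec\prec cd\prec b'b\prec ba$. One of the sequences from $t$ is $t,b',b,c,d,d-1$. Its last term must be marked, so it is $a$. The next rotation removes the edge of $P$ that leaves $a$, which is not a chord.

\emph{(b) $c'=d$.} Then $b'=d-1$ and $d'=c$. If $d>b$, then $e=b'$ and $e'=b$, so $f=b$, against (F1). Thus $d<c$, $e=d+1$, and $e'=c-1$. If $e\ne e'$, then $f=e'$, which forces $g=e$. So $b',d,e,c,b$ are consecutive on $C$, and (F4) gives $b'-1\le f\le b+1$. No unmarked vertex has two tails as its neighbors on $C$, against (T).

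\medskip
\noindent\textbf{Case 4: $X_2=Y_3$ and $X_3=Y_2$.}
Here $e'\in\{c,d\}$ and $e\in\{c',d'\}$. Up to reversing $C$, there are three possibilities.

\emph{(a) $e'=c$ and $e=c'$.} Since $d'=f\ne b$, we have $d'=c-1$, and so $d'<b'$. Symmetrically $d=c'+1$. The triples $d',c,b$ and $b',c',d$ are intervals of $C$, so $t-1=b$ and $t+1=b'$. By symmetry assume $X_2\prec X_3$. Then $c'$ is the head of $X_3$, and $Y_1\prec X_3$.

If $a=d'$, then $ba$ and $d'c'$ are the last two chords, and $c$ is the tail of $X_2$. This contradicts (S), since $a'\ne c$ and $d\ne b'$. Otherwise (T) gives $a+1=d'$ and $X_3\prec X_1$, and (F3) yields $b'a'\prec cd\prec d'c'\prec ba$. One of the sequences from $t$ is $t,b,a,d',c',d$. The next rotation removes the edge of $P$ that leaves $d$, which is not a chord.

\emph{(b) $e'=d$ and $e=d'$.} If $d<c$, then $d'=d+1$ and $f=c'<d$. This forces $g=d$, against (F4). So $b\le d'<d\le b'$, and $g=f-1=b'$. By symmetry assume $X_2\prec X_3$. Then (F3) shows in turn that $d'$ is the head of $X_3$, that $X_3\prec Y_1$, that $d$ is the tail of $X_2$, and that $X_1\prec X_2$. The chords are $ba\prec dc\prec c'd'\prec b'a'$. The rotation at $g$ removes the edge of $P$ that enters $b'$, which is not a chord.

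\emph{(c) $e'=c$ and $e=d'$.} Here $d'$ is next to both $c$ and $d$ on $C$. If $d<c$, then $f'=d=d'-1$ and $g'=d'$, against (F4). So $d'=b$, $d=b+1$, and $c'<c$, and $b$ is the head of $X_3$. The only place for $t$ is between $c'$ and $c$. Thus $c$ is the tail of $X_2$, and $cd\prec c'b\prec ba$. Then $b+1=d$ does not face $c'b$, against (T).
\end{proof}

The next lemma is needed only for graphs with at most ten vertices.

\begin{lemma}\label{lem:five}
Let $C$ have length at least $7$, and let $P$ be a path that blocks $C$ and consists of five chords of $C$. Then some edge of $P$ joins the ends of a subpath of $C$ of length at least $2$ with no internal vertex on $P$.
\end{lemma}

\begin{proof}
Otherwise, suppressing the vertices of $C$ outside $P$ turns $C+P$ into a simple graph $H$ on six vertices, in which $s$ and $t$ have degree $3$ and the others have degree $4$. The complement of $H$ has degrees $2,2,1,1,1,1$. So it consists either of the paths $pstq$ and $uv$, or of the paths $psq$ and $utv$.

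In the first case, $H$ is the union of the cycle $suqptvs$ and the path $sqvput$. Deleting $su$ or $tp$ from the cycle gives a state, and two rotations from the former give the missing edges $up$ and $pq$. In the second case, $H$ is the union of the cycle $svqupts$ and the path $suvpqt$, and we obtain the missing edges $st$, $sv$, $vu$, and $uq$ in the same way. In each case these four edges represent all edges of $H$ up to automorphism. So for every edge $xy$, the graph $H-xy$ decomposes into two paths that join $s$ and $t$ to $x$ and $y$ in some order. Choose an edge $xy$ that is subdivided in $C+P$, and extend both paths to one of its subdividing vertices. This shows that $P$ does not block $C$.
\end{proof}

Let $Q$ be edge-disjoint from $C$ and meet $C$. If $Q$ is a path, its \emph{trace} on $C$ is the shortest subpath $T$ of $Q$ containing $V(Q)\cap V(C)$. If $Q$ is a cycle with a vertex outside $C$, we fix such a vertex $z$ and define its trace to be that of $Q-z$. In both cases $Q$ consists of $T$ and two paths, possibly trivial, each meeting $C+T$ only in an end of $T$. Reattaching these paths gives the following.

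\begin{corollary}\label{cor:trace}
If the trace $T$ does not block $C$, and in particular if $Q$ contains at most three chords of $C$, then $\pn(C+Q)=2$. If $T$ blocks $C$ and contains exactly four chords, then $C+Q$ decomposes into a cycle with vertex set $V(T)$ and one further element, which is a path or a cycle according as $Q$ is.
\end{corollary}

Exceptional subgraphs can now be absorbed, as in~\cite{BSCL}.

\begin{lemma}\label{lem:absorb}
Let $H_1,\dots,H_m$ be vertex-disjoint exceptional subgraphs of a connected graph $G$. If the other edges of $G$ decompose into $p\ge1$ paths, then $\pn(G)\le p+\sum_i\floor{|V(H_i)|/2}$.
\end{lemma}

\begin{proof}
We add the $H_i$ one at a time. By connectivity, some current path $Q$ meets $H_i$. If $H_i=K_3$, apply Corollary~\ref{cor:trace}. Otherwise $H_i$ is the union of a $5$-cycle $C$ and either a path or a second $5$-cycle $C'$. As $Q$ contains at most one chord of $C$, the graph $C+Q$ decomposes into two paths, which settles $K_5^-$. Both of these paths contain edges of $C$, and one contains at most two. For $K_5$, combine that one with $C'$.
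\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:sparse}
Every connected sparse graph other than $K_3$, $K_5^-$, and $K_5$ is a Gallai graph.
\end{theorem}

\begin{theorem}\label{thm:torus}
Every connected graph $G$ on $n$ vertices that embeds in the torus or in the Klein bottle satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:sparse} and~\ref{thm:torus}]
One argument proves both theorems. It is read first with $\varepsilon=0$ for Theorem~\ref{thm:sparse}, and then with $\varepsilon=1$ for Theorem~\ref{thm:torus}, when Theorem~\ref{thm:sparse} is available. Let $G$ be a counterexample with the fewest edges. Put $n=|V(G)|$ and $N=\floor{(n+\varepsilon)/2}$. Then $G$ is not exceptional, and
\begin{equation}\label{eq:bad}
2\,\pn(G)\ge n+\varepsilon+1.
\end{equation}
By sparseness if $\varepsilon=0$, and by the bound $3h$ if $\varepsilon=1$, every subgraph $H$ of $G$ on $h\ge6$ vertices satisfies
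\begin{equation}\label{eq:density}
|E(H)|<(7h-10+5\varepsilon)/2.
\end{equation}

Let $G'$ be a subgraph of $G$ with fewer edges. Define its \emph{weight} $w(G')$ as the sum, over its components $K$, of $\floor{|V(K)|/2}$ if $K$ is exceptional and of $\pn(K)$ otherwise. A sparse component contributes at most $\floor{|V(K)|/2}$. If $\varepsilon=1$, then at most one component is not sparse, because graphs of Euler genus at most $1$ are sparse. The minimality of $G$ thus gives
\begin{equation}\label{eq:weight}
w(G')\le(|V(G')|+\varepsilon)/2.
\end{equation}

\begin{claim}\label{cl:k5}
There is no induced $K_5^-$ in $G$ whose vertices of degree $4$ have no neighbor outside it and whose vertices of degree $3$ have at most one each.
\end{claim}

\begin{proof}
Let $K$ be such a subgraph, and let $s$ and $t$ be its vertices of degree $3$. As $G\ne K$, we may assume that $s$ has a neighbor outside $K$. The graph $K$ is the union of a $5$-cycle and a path joining $s$ and $t$. So it decomposes into a path $A$ starting at $s$, a path $B$ starting at $t$, and an edge. Extend $B$ by the edge leaving $K$ at $t$, if there is one. In $G'=G-(V(K)\setminus\{s\})$ the vertex $s$ is a leaf, so its component is not exceptional. Decompose the non-exceptional components of $G'$, and append $A$ to the path that ends at $s$. By Lemma~\ref{lem:absorb} and \eqref{eq:weight}, $\pn(G)\le w(G')+2\le(n+\varepsilon)/2$, a contradiction.
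\end{proof}

\begin{claim}\label{cl:start}
$G$ has a decomposition into at most $N$ paths and cycles with at most three cycles, all through a common vertex.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:pyber}, the vertices of even degree span an edge. Every subgraph of $G$ has average degree less than $7$, so some vertex $x$ has at least one and at most six neighbors of even degree. Let $F$ be the set of edges from $x$ to these neighbors. Every neighbor of $x$ in $G$ has odd degree in $G-F$.

Suppose that $G-F$ has an exceptional component $K$. Each vertex of $K$ has a neighbor of even degree in $K$, so $x\notin V(K)$. The edges leaving $K$ therefore join $x$ to vertices of odd degree in $K$, which contradicts Claim~\ref{cl:k5}. Hence $\pn(G-F)\le N$ by \eqref{eq:weight}. Every vertex of odd degree is an end of some path in a path decomposition, so Lemma~\ref{lem:lovasz} applies.
\end{proof}

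Call a decomposition of $G$ into at most $N$ paths and cycles \emph{optimal} if it has as few cycles as possible. It then has one, two, or three cycles. It has exactly $N$ elements, since otherwise a cycle could be cut into two paths. By Corollary~\ref{cor:trace}, in an optimal decomposition every trace of an element on a cycle blocks that cycle.

\begin{claim}\label{cl:six}
Let $C$ be a cycle of an optimal decomposition. Then $|V(C)|\ge6$. Every other element $Q$ that meets $C$ contains at least four chords and at least six vertices of $C$. If $Q$ contains exactly four chords, then its trace has a vertex outside $C$.
\end{claim}

\begin{proof}
First let $C$ be shortest among the cycles of all optimal decompositions, and suppose that $|V(C)|\le5$. As $G\ne C$, another element $Q$ meets $C$. If $Q$ is a cycle within $V(C)$, then $V(Q)=V(C)$, so $C+Q=K_5$. Otherwise $Q$ contains at least four chords of $C$. It follows that $|V(C)|=5$ and that no third element meets $C$. Since $G\ne K_5$, the trace of $Q$ is a path of four chords. This contradicts Claim~\ref{cl:k5}.

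Now let $C$ be arbitrary. A cycle within $V(C)$ has at least six vertices and six chords. Any other element $Q$ that meets $C$ has a trace $T$ with at least four chords. If $T$ has five or more, it has at least six vertices on $C$. If it has exactly four, Corollary~\ref{cor:trace} gives an optimal decomposition with a cycle on $V(T)$. Thus $T$ has at least five edges, and so has an internal vertex outside $C$. Its four chords then form a disconnected forest on $V(T)\cap V(C)$, so this set has at least six vertices.
\end{proof}

We now build a dense subgraph. Fix an optimal decomposition $\D$. If optimal decompositions have three cycles, take the one from Claim~\ref{cl:start}. We list distinct elements $Q_0,Q_1,\dots$ of $\D$ and choose sets $E_i\subseteq E(Q_i)$. For some indices $i$ we also define a cycle $C_i$ and an optimal decomposition $\D_i$ containing it, which differs from $\D$ only on $Q_0+\dots+Q_i$.

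Let $Q_0=C_0$ be a cycle of $\D$, and put $E_0=E(C_0)$ and $\D_0=\D$. As long as an unlisted element of $\D$ meets some cycle $C_j$ already defined, list it as the next $Q_i$ and apply one of these rules.
\begin{enumerate}
\item If $Q_i$ is a cycle, put $C_i=Q_i$, $E_i=E(Q_i)$, and $\D_i=\D$.
\item If $Q_i$ is a path with at least five chords of $C_j$, let $E_i$ consist of five of them. No cycle $C_i$ is defined.
\item Otherwise $Q_i$ is a path with exactly four chords of $C_j$, by Claim~\ref{cl:six} applied to $\D_j$. Let $T$ be its trace and put $E_i=E(T)$. Obtain $\D_i$ from $\D_j$ by decomposing $C_j+Q_i$ into a cycle $C_i$ on $V(T)$ and a path, as in Corollary~\ref{cor:trace}.
\end{enumerate}
Let $Q_0,\dots,Q_k$ be the final list, let $U$ be the union of the sets $V(C_i)$, and put $h=|U|\ge6$. The listed elements are exactly the elements of $\D$ that meet $U$.

The sets $E_i$ are disjoint and lie in $G[U]$. In rules 1 and 3, the cycle $C_i$ has at least six vertices on $C_j$. So for each $i\ge1$, the size of $E_i$ exceeds by at least five the number of vertices that step $i$ adds to $U$. Therefore
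\begin{equation}\label{eq:count}
|E(G[U])|\ \ge\ \sum_{i=0}^k|E_i|\ \ge\ h+5k.
\end{equation}
Let $G'$ be obtained from $G-U$ by deleting the edges of $Q_0,\dots,Q_k$. It has $n-h$ vertices.

\begin{claim}\label{cl:tight}
We have $h=2k+3-\varepsilon$, and every component of $G'$ has even order. If $\varepsilon=1$, then $G-U$ has Euler genus at most $1$.
\end{claim}

\begin{proof}
We first show that $Q_0+\dots+Q_k$ decomposes into $k+2$ paths. If the list has one or three cycles, apply Lemma~\ref{lem:cycles} to them. Suppose that it has two, $Q_0$ and $Q_i$, and that $Q_i$ was listed because it meets $C_j$. Then $\D_j$ decomposes $Q_0+\dots+Q_k$ into $k-1$ paths and the cycles $C_j$ and $Q_i$, and Lemma~\ref{lem:cycles} applies again. By Lemma~\ref{lem:absorb},
\begin{equation}\label{eq:reduce}
\pn(G)\le k+2+w(G').
\end{equation}
With \eqref{eq:bad} and \eqref{eq:weight}, this gives $h\le2k+3$. By \eqref{eq:count}, the graph $G[U]$ has at least $(7h-15)/2>3h-6$ edges, so it is not planar. If $\varepsilon=1$, it follows that $G-U$ has Euler genus at most $1$.

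Hence $G'$ is sparse for both values of $\varepsilon$. If it has $q$ components of odd order, then $w(G')\le(n-h-q)/2$, and \eqref{eq:bad} and \eqref{eq:reduce} give $h+q\le2k+3-\varepsilon$. On the other hand, \eqref{eq:density} and \eqref{eq:count} give $h>2k+2-\varepsilon$.
\end{proof}

\begin{claim}\label{cl:all}
$U=V(G)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:tight}, $h+5k=(7h-15+5\varepsilon)/2$. So by \eqref{eq:density} and \eqref{eq:count}, at most two edges of $G[U]$ lie outside the sets $E_i$. We suppose that $U\ne V(G)$ and find three.

As $G$ is connected, some listed element $Q$ has a vertex outside $U$. Listed cycles lie within $U$, so $Q$ is a path $v_0\cdots v_r$. If $Q$ has an end outside $U$, let $v_0$ be such an end. Let $v_lv_{l+1}$ be the first edge of $Q$ with exactly one end in $U$, and put
\[
G^+=\begin{cases}G'+v_0\cdots v_{l+1}&\text{if }v_0\notin U,\\ G'+v_lv_{l+1}&\text{if }v_0\in U.\end{cases}
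\]
This graph has exactly one vertex in $U$, which is a leaf. It is sparse, by Claim~\ref{cl:tight} when $\varepsilon=1$. It has no exceptional component, since each component contains the leaf or has even order. So $G^+$ decomposes into at most $(n-h+1)/2$ paths. Let $R$ be the one that contains the leaf. Put $Q'=R$ if $v_0\notin U$, and $Q'=v_0\cdots v_l+R$ otherwise. Put $Q''=v_{l+1}\cdots v_r$. Both $Q'$ and $Q''$ are paths that meet $U$, and together they have the same vertices and edges in $G[U]$ as $Q$.

Let $\D'$ consist of $Q'$, $Q''$, the other paths of $G^+$, and the listed elements other than $Q$. This is a decomposition of $G$ with at most $k+1+(n-h+1)/2=(n+\varepsilon)/2$ elements. It has no more cycles than $\D$, so it is optimal.

Suppose that $Q$ was listed because it meets $C_j$. The earlier steps of the construction can be repeated in $\D'$, so $C_j$, $Q'$, and $Q''$ belong to a common optimal decomposition. If both paths meet $C_j$, then $Q$ has at least eight chords of $C_j$ by Claim~\ref{cl:six}, and rule 2 counted only five. Otherwise exactly one of them meets $C_j$, and it has the same trace as $Q$. Repeat the whole construction in $\D'$ with this path in place of $Q$. We obtain the same cycles $C_i$ and the same sets $E_i$. The other path is never altered, and it meets some $C_i$. By Claim~\ref{cl:six} it contains four chords of $C_i$, none of which was counted.
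\end{proof}

By Claims~\ref{cl:tight} and~\ref{cl:all}, we have $n=2k+3-\varepsilon\ge6$ and $N=k+1$, and $|E(G)|\ge(7n-15+5\varepsilon)/2$. If $\varepsilon=0$, this exceeds $7n/2-8$, so $|E(G)|\le3n-3$ and $n\in\{7,9\}$. If $\varepsilon=1$, then $|E(G)|\le\min\{3n,\binom n2\}$ and $n\in\{8,10\}$. In all four cases $|E(G)|\le6N$.

Every element of $\D$ is listed, so it has at least six vertices. Among the optimal decompositions with this property, choose one containing a cycle $C$ that is as short as possible. Since $n\le10$, every other element meets $C$. By Claim~\ref{cl:six}, each of them has at least six edges or is a path of five chords of $C$.

Suppose that $|V(C)|\ge7$. If some element is a path of five chords, exchange the edge and the subpath of $C$ given by Lemma~\ref{lem:five}. This lengthens the path and shortens the cycle, which still has at least six vertices by Claim~\ref{cl:six}. This contradicts the choice of $C$. So $|E(G)|\ge7+6(N-1)>6N$, again a contradiction.

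Hence $|V(C)|=6$. As $C$ has at most nine chords, there are at most two other elements. Thus $N=3$, $n=7$, and $G$ has $17$ or $18$ edges.

Suppose that $G$ has $17$ edges, and let $z$ be the vertex outside $C$. One of the other two elements has exactly four chords, so its trace contains all seven vertices. Counting edges, this element equals its trace, and the third element is a path of five chords. Corollary~\ref{cor:trace} gives an optimal decomposition into a $7$-cycle and two paths with vertex set $V(C)$. By Lemma~\ref{lem:five}, both paths contain the edge joining the two neighbors of $z$ on that cycle, which is impossible.

Finally, suppose that $G$ is $K_7$ minus three edges. These form a triangle, a star, a path, a path of length two and a disjoint edge, or a matching. Accordingly, label $V(G)$ by $\mathbb Z_7$ so that they are $01$ together with
\[
\{13,03\},\quad\{02,03\},\quad\{02,14\},\quad\{24,25\},\quad\text{or}\quad\{46,25\}.
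\]
For $i=1,2,3$, the edges of $K_7$ with difference $\pm i$ form a $7$-cycle, and $G$ lacks exactly one edge of each of these cycles. So $\pn(G)\le3$, the final contradiction.
\end{proof}

In particular, the theorem of~\cite{BJS} holds, with no exceptions, well beyond the plane.

\begin{corollary}
Every triangle-free graph of Euler genus at most $7$ is a Gallai graph.
\end{corollary}

\begin{proof}
A subgraph on $h$ vertices has at most $\floor{h^2/4}$ edges. This is at most $3h-3$ for $h\le11$. For $h\ge12$, it has at most $2h+10\le7h/2-8$ edges. Apply Theorem~\ref{thm:sparse} to each component.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The graph $K_7$ minus two edges has $19$ edges, and three of its paths cover at most $18$. So $3h-3$ cannot be replaced by $3h-2$ in Theorem~\ref{thm:sparse} without new exceptions. This graph embeds in the torus, so the ceiling in Theorem~\ref{thm:torus} cannot be replaced by a floor either, even for non-exceptional graphs.

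Conjecture~\ref{conj} remains open in general, as does the question of Bonamy and Perrett~\cite{BP} whether every connected graph with at most $(n-1)\floor{n/2}$ edges is a Gallai graph. The coefficient $7/2$ in Theorem~\ref{thm:sparse} comes from the five edges that each listed element contributes to \eqref{eq:count}. Reaching the coefficient $4$ by this method, and with it the $4$-degenerate and the $K_6$-minor-free graphs, would require an average contribution of six.

\end{document}
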